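\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention*}{Convention}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{outl}{Outline}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hb}{\mathrm{H}_{\mathrm{b}}}
\newcommand{\homeo}{\mathrm{Homeo}}
\newcommand{\homeop}{\mathrm{Homeo}_{+}}
\newcommand{\diffrp}{\mathrm{Diff}^r_{+}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}

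\begin{document}

\title{A short proof of bounded acyclicity for transformation groups of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournier-Facio, Monod and Nariman showed that the bounded cohomology of $\homeop(\R^n)$ and of $\diffrp(\R^n)$ vanishes in positive degrees. We give a short proof, valid for all $n$ and $r$. In degree $m$ it uses $m+1$ subgroups whose cosets satisfy a form of the Chinese remainder theorem, and it computes a bounded primitive of a cocycle from primitives for these subgroups and their intersections. The argument also covers homeomorphisms of the disc fixing the boundary, with no appeal to an annulus theorem.
\end{abstract}

\section{Introduction}

\subsection{Euclidean spaces and compact supports}

The compactly supported homeomorphisms of $\R^n$ form a group with trivial homology, by a theorem of Mather \cite{mather}, and with trivial bounded cohomology, by a theorem of Matsumoto and Morita \cite{matsumor}. The second statement also holds for diffeomorphisms, by work of Monod \cite{lamplighters} and Monod--Nariman \cite{MN}. All these results depend on pushing a support off itself, which is impossible for a general transformation of $\R^n$. Nevertheless, Fournier-Facio, Monod and Nariman \cite{FMN} removed the restriction on supports.

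\begin{thmA}[\cite{FMN}]
\label{thm:main}
Let $n \geq 1$ and $r \in \{1, 2, \ldots, \infty\}$. The groups $\homeop(\R^n)$ and $\diffrp(\R^n)$ are boundedly acyclic.
\end{thmA}

\begin{convention*}
Groups are discrete and coefficients are real and trivial. A group $G$ is \emph{boundedly acyclic} if $\hb^m(G) = 0$ for all $m \geq 1$. The subscript $+$ means orientation-preserving, and we write $\mathrm{Diff}^0$ for $\homeo$.
\end{convention*}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. The only earlier proof we know of is the original one, which lets the group act on the poset of all concentric sequences of germs of spheres, ordered by passage to subsequences. It has four stages. The action is shown to be transitive, using isotopy extension. The poset is shown to be boundedly acyclic, using quantitative versions of the acyclic carrier lemma and of Quillen's order homotopy theorem. A spectral sequence then reduces the problem to the monoid of increasing self-maps of the natural numbers. Finally, that monoid is handled by running the same argument backwards for an auxiliary binate group. The line is treated separately.

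None of these stages appears below. We only need the stabilizers of round spheres, and one argument serves in all dimensions.

\subsection{Prescribing germs independently: a sketch}

Let $F$ be a finite set of orientation-preserving transformations of $\R^n$. If concentric round spheres are spaced far enough apart, then we may choose an element of $F$ for each sphere, in any way we like, and find one transformation that agrees near each sphere with the element chosen for it.

Fix a degree $m$ and color the spheres periodically with the colors $0, \ldots, m$. Let $H_i$ be the group of transformations that are trivial near the spheres of color $i$. The previous paragraph says that
\[ f_0 H_0 \cap \cdots \cap f_m H_m \neq \emptyset \qquad \text{for all } f_0, \ldots, f_m \in F. \]
Each $H_i$ is a product of compactly supported groups, and so is each intersection of some of them. A bounded $m$-cocycle therefore has an $H_i$-invariant bounded primitive for each $i$; the difference of two of these has an $(H_i \cap H_j)$-invariant bounded primitive; and so on. We translate all these primitives by elements of the above intersections of cosets, average over the orderings of the colors, and let $F$ grow. A telescoping sum then shows that the cocycle is trivial.

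\begin{remarks*}
\begin{enumerate}[(i)]
\item Besides textbook facts, we quote two results. One is Monod's displacement criterion (Theorem \ref{thm:monod}). The other, needed only for $\homeop(\R^n)$, is the stable homeomorphism theorem (Theorem \ref{thm:stable}). The proof in \cite{FMN} also rests on both.
\item The groups $H_i$ are stabilizers of fat sequences in the sense of \cite{FMN}, and the periodic interleaving of sequences also appears there. Cutting transformations of $\R^n$ along sparse annuli is an established technique: Lemma \ref{lem:interpolation} is a variant of a lemma of Le Roux and Mann \cite[Lemma 4.4]{LM}. The cochain computation combines Weil's zig-zag \cite{weil} with the Alexander--Whitney formula. Our contribution is the criterion of Theorem \ref{thm:criterion}, which shows that this cutting is enough to kill bounded cohomology in every degree.
\end{enumerate}
\end{remarks*}

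\subsection{Discs}

Let $\homeo(D^n, \partial)$ be the group of homeomorphisms of the closed unit disc that fix each boundary point. The proof of the next result in \cite{FMN} requires a controlled annulus theorem, supplied in an appendix by Kupers. Here a radial shrinking takes its place.

\begin{thmA}[\cite{FMN}]
\label{thm:disc}
The group $\homeo(D^n, \partial)$ is boundedly acyclic for every $n \geq 1$.
\end{thmA}

We do not revisit the other results of \cite{FMN}. In particular, our averaging uses real coefficients, and we make no claim about integral homology.

\begin{outl}
Section \ref{sec:criterion} states the criterion. Section \ref{sec:verifying} deduces Theorems \ref{thm:main} and \ref{thm:disc} from it. Section \ref{sec:proof}, which does not depend on Section \ref{sec:verifying}, proves the criterion.
\end{outl}

\section{A coset criterion for bounded acyclicity}
\label{sec:criterion}

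\begin{theorem}
\label{thm:criterion}
Let $G$ be a group, let $H \leq G$ be a boundedly acyclic subgroup and let $m \geq 1$. Suppose that for every non-empty finite set $F \subseteq G$ there are subgroups $H_0, \ldots, H_m \leq G$ such that:
\begin{enumerate}
\item the intersection of any non-empty subfamily of $H_0, \ldots, H_m$ is conjugate to $H$ in $G$;
\item $f_0 H_0 \cap \cdots \cap f_m H_m \neq \emptyset$ for all $f_0, \ldots, f_m \in F$.
\end{enumerate}
Then $\hb^m(G) = 0$.
\end{theorem}

\begin{remark}
The following picture is not used in the proof, but it relates the criterion to earlier work. The left cosets of the $H_i$ cover $G$, and the nerve of this cover is the coset complex studied by Abels and Holz \cite{AH}. Its quotient by $G$ is a single simplex. Item 1 makes the stabilizers boundedly acyclic, as in \cite[Theorem 3.3]{MN} and in the vanishing theorems for boundedly acyclic covers \cite{ivanov, LLM}. Unlike in \cite[Theorem 3.3]{MN}, the complex is not assumed to be boundedly acyclic, or even connected. Item 2 only asks that it receive the join of $m+1$ copies of $F$, and the complex may change with $F$.
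\end{remark}

The bounded acyclicity of $H$ will come from the usual tool for compactly supported groups.

\begin{theorem}[{Monod \cite[Corollary 6]{lamplighters}}]
\label{thm:monod}
Let $H$ be a group acting faithfully on a set, let $Z$ be a subset of that set, and let $t \in H$. Assume that $t^p(Z) \cap Z = \emptyset$ for all $p \geq 1$, and that each finite subset of $H$ has an $H$-conjugate whose elements are the identity outside $Z$. Then $H$ is boundedly acyclic.
\end{theorem}

\section{Checking the criterion}
\label{sec:verifying}

We write $B(\rho)$ for the closed ball of radius $\rho$ around the origin of $\R^n$, and $S(\rho)$ for its boundary sphere, which is a pair of points when $n = 1$.

\subsection{Euclidean spaces}

Fix $n \geq 1$ and $r \in \{0, 1, \ldots, \infty\}$. Let $G \coloneqq \diffrp(\R^n)$, and let $G_c$ be its normal subgroup of compactly supported elements.

\begin{definition}
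A \emph{set of radii} is a set $A = \{\rho_1 < \rho_2 < \cdots\}$ of positive numbers with $\rho_k \to \infty$. We let $G_A \leq G$ be the group of elements that are the identity on a neighborhood of $S(\rho)$ for every $\rho \in A$.
\end{definition}

The first lemma will give Item 1. It corresponds to the computation of stabilizers in \cite{FMN}.

\begin{lemma}
\label{lem:stabilizers}
The groups $G_A$ are all conjugate in $G$, and they are boundedly acyclic.
\end{lemma}

\begin{proof}
Given sets of radii $A$ and $A'$, choose a smooth diffeomorphism $\lambda$ of $[0, \infty)$ that is the identity near $0$ and sends $A$ onto $A'$. Then $x \mapsto \lambda(|x|)\, x/|x|$ conjugates $G_A$ to $G_{A'}$.

The spheres with radii in $A$ cut $\R^n$ into an open ball $U_1 \cong \{\mathrm{pt}\} \times \R^n$ and open shells $U_k \cong S^{n-1} \times \R$ for $k \geq 2$, where the first coordinate is $x/|x|$. Let $Z_k \subset U_k$ be the set of points whose second coordinate has norm at most $1$, and let $Z \coloneqq \bigcup_k Z_k$. If in every $U_k$ we apply a compactly supported smooth diffeomorphism to the second coordinate, we obtain an element of $G_A$. We use this twice.

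First, the union of the supports of finitely many elements of $G_A$ meets each $U_k$ in a compact set. Contracting each of these sets into the corresponding $Z_k$, we conjugate the given elements to elements supported in $Z$.

Second, write $y$ for the second coordinate on $U_k$. Let $t \in G_A$ act on it by the time-$3$ flow of $\chi(y)\, \partial/\partial y_1$, where $\chi \geq 0$ is smooth, compactly supported, and equal to $1$ for $|y| \leq 4$. Then $t$ sends $Z_k$ into $\{y_1 \geq 2\} \subset U_k$ and never decreases $y_1$. Hence $t^p(Z) \cap Z = \emptyset$ for all $p \geq 1$, and Theorem \ref{thm:monod} applies.
\end{proof}

For Item 2 we need to truncate elements of $G$. When $r = 0$ we rely on the following theorem. It is classical for $n \leq 3$ (see \cite{BG}), and is due to Kirby \cite{kirby} for $n \geq 5$ and to Quinn \cite{quinn} for $n = 4$ (see also \cite{edwards}).

\begin{theorem}[Stable homeomorphism theorem]
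\label{thm:stable}
Every element of $\homeop(\R^n)$ is a finite product of homeomorphisms, each of which is the identity on some non-empty open set.
\end{theorem}

The next lemma is well known; compare \cite{palais, BG}. We include the proof.

\begin{lemma}
\label{lem:truncation}
For every $f \in G$ and every compact $K \subset \R^n$, there is $f' \in G_c$ that agrees with $f$ on $K$.
\end{lemma}

\begin{proof}
Let $T$ be the set of those $f \in G$ for which this holds for all $K$. It contains $G_c$ and is closed under composition. It also contains every $f$ that is the identity on a non-empty open set $U$: choose $s \in G_c$ with $s(K) \subset U$, and take $f' \coloneqq (f s^{-1} f^{-1}) s$. For $r = 0$, Theorem \ref{thm:stable} now gives $T = G$.

Let $r \geq 1$. The time-one map of an affine vector field lies in $T$, as one sees by cutting off the field outside a large ball. Every orientation-preserving affine map is a product of such maps, so we may assume that $f(0) = 0$ and $Df(0) = \id$. Take a smooth compactly supported function $\chi$ equal to $1$ near $0$, and put
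\[ f_\varepsilon(x) \coloneqq x + \chi(x/\varepsilon)\,(f(x) - x). \]
As $\varepsilon \to 0$ we have $Df_\varepsilon \to \id$ uniformly, so $f_\varepsilon \in G_c$ for small $\varepsilon$. Since $f_\varepsilon^{-1} f$ is the identity near $0$, we get $f = f_\varepsilon (f_\varepsilon^{-1} f) \in T$.
\end{proof}

The quotient of two truncations of $f$ is supported in a shell. This is all we need in order to prescribe germs independently.

\begin{lemma}
\label{lem:interpolation}
For every finite set $F \subset G$ there is a set of radii $\{\rho_1 < \rho_2 < \cdots\}$ with the following property. For any sequence $(f_k)_{k \geq 1}$ in $F$, some $g \in G$ agrees with $f_k$ near $S(\rho_k)$ for all $k$.
\end{lemma}

\begin{proof}
We construct numbers $R_0 < \rho_1 < R_1 < \rho_2 < \cdots$, starting from $R_0 \coloneqq 1/2$. Suppose that $R_{k-1}$ is given. For each $f \in F$, Lemma \ref{lem:truncation} provides $f' \in G_c$ that agrees with $f$ on $K_f \coloneqq f^{-1}(B(R_{k-1}))$. Choose $\rho_k > R_{k-1}$ so that the interior of $B(\rho_k)$ contains $K_f$ and the support of $f'$, for all $f \in F$. Next, choose $f'' \in G_c$ that agrees with $f$ on a neighborhood of $B(\rho_k)$, and set
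\[ h_{k,f} \coloneqq f'' \circ (f')^{-1} \in G_c. \]
This element is the identity on $B(R_{k-1})$, because $f' = f = f''$ on $K_f$. It agrees with $f$ near $S(\rho_k)$, because there $f' = \id$ and $f'' = f$. Finally, choose $R_k > \max\{\rho_k, k\}$ so that the interior of $B(R_k)$ contains the support of $h_{k,f}$, for all $f \in F$.

Thus $h_{k,f}$ only moves points of the shell $\{R_{k-1} < |x| < R_k\}$, which contains $S(\rho_k)$. These shells are disjoint and form a locally finite family. So the infinite product $g \coloneqq \prod_{k} h_{k, f_k}$ is an element of $G$, and it has the required germs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H \coloneqq G_{\{1, 2, 3, \ldots\}}$, which is boundedly acyclic by Lemma \ref{lem:stabilizers}, and let $m \geq 1$. Given a non-empty finite set $F \subset G$, take the radii $\rho_k$ from Lemma \ref{lem:interpolation} and put
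\[ A_i \coloneqq \{\rho_k : k \equiv i \bmod (m+1)\}, \qquad H_i \coloneqq G_{A_i} \qquad (0 \leq i \leq m). \]
Since $G_A \cap G_{A'} = G_{A \cup A'}$, Item 1 of Theorem \ref{thm:criterion} follows from Lemma \ref{lem:stabilizers}. Given $f_0, \ldots, f_m \in F$, Lemma \ref{lem:interpolation} yields $g \in G$ that agrees with $f_i$ near $S(\rho)$ whenever $\rho \in A_i$. Then $f_i^{-1} g \in H_i$ for all $i$, which is Item 2. Therefore $\hb^m(G) = 0$.
\end{proof}

\subsection{The disc}

Now let $G \coloneqq \homeo(D^n, \partial)$, and let $G_c$ consist of the elements with compact support in the interior. To keep infinite products continuous at the boundary, we truncate with a small error.

\begin{lemma}
\label{lem:truncation:disc}
Let $f \in G$, let $K$ be a compact subset of the interior of $D^n$, and let $\varepsilon > 0$. There is $f' \in G_c$ that agrees with $f$ on $K$ and satisfies $\sup |f' - f| < \varepsilon$.
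\end{lemma}

\begin{proof}
Let $0 < \delta < 1$ be such that $K \cup f(K) \subset B(1 - \delta)$. Let $\varphi \colon D^n \to B(1 - \delta/2)$ be a radial homeomorphism that is the identity on $B(1 - \delta)$; it moves points by at most $\delta$. Define $f'$ to be $\varphi f \varphi^{-1}$ on $B(1 - \delta/2)$ and the identity elsewhere. Then $f' \in G_c$ and $f' = f$ on $K$.

Let $\omega$ be the modulus of continuity of $f$. For $x \in D^n$, put $y \coloneqq \varphi^{-1}(x)$ if $x \in B(1 - \delta/2)$, and $y \coloneqq x/|x|$ otherwise. In both cases $|x - y| \leq \delta$ and $|f'(x) - f(y)| \leq \delta$. So $\sup|f' - f| \leq \delta + \omega(\delta)$, which is less than $\varepsilon$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
We repeat the previous subsection with sets of radii that increase to $1$. The maps built in the proof of Lemma \ref{lem:stabilizers} are now homeomorphisms of the open disc that preserve $x/|x|$ outside a compact set. They extend by the identity to the boundary, so that lemma still holds.

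At step $k$ of the proof of Lemma \ref{lem:interpolation}, obtain $f'$ and $f''$ from Lemma \ref{lem:truncation:disc} with $\varepsilon = 1/k$, and take $\max\{\rho_k, 1 - 1/k\} < R_k < 1$. Then $h_{k,f}$ moves points by less than $2/k$. The product $g$, extended by the identity on the boundary, is a bijection of $D^n$ and the uniform limit of its partial products. Hence $g \in G$, and Lemma \ref{lem:interpolation} holds too. The proof of Theorem \ref{thm:main} now applies without change.
\end{proof}

\section{Proof of the coset criterion}
\label{sec:proof}

In this section $G$, $H$ and $m$ are as in Theorem \ref{thm:criterion}.

\subsection{Cochains}

For $q \geq 0$ let $L_q \coloneqq \ell^\infty(G^q)$. Thus $q$ counts variables, and $L_0 = \R$. The group $G$ acts isometrically on $L_q$ by diagonal left translation. Tuples are indexed from $0$, and $\partial_j$ deletes the entry with index $j$. The differential
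\[ d \colon L_q \to L_{q+1}, \qquad (db)(\gb) = \sum_{j=0}^{q} (-1)^j\, b(\partial_j \gb), \]
commutes with the action. For every subgroup $P \leq G$, the complex of invariants $L_1^P \to L_2^P \to \cdots$ computes $\hb^\bullet(P)$, with $L_{q+1}^P$ in degree $q$. This is the definition when $P = G$, and is standard in general \cite[7.4.10]{monod}; see also \cite[Lemma 2.7]{MN}.

\begin{lemma}
\label{lem:primitive}
There is a constant $C$ such that, for every conjugate $P$ of $H$ and every $1 \leq q \leq m+1$, each cocycle $z \in L_q^P$ equals $db$ for some $b \in L_{q-1}^P$ with $\|b\| \leq C \|z\|$.
\end{lemma}

\begin{proof}
The cocycles in $L_1$ are the constants, which settles $q = 1$. For $q \geq 2$ and $P = H$, use bounded acyclicity and the open mapping theorem. The same constant works for $P = gHg^{-1}$, since translation by $g$ is an isometric isomorphism of complexes $L_\bullet^H \to L_\bullet^P$.
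\end{proof}

\subsection{Averaging primitives}

We separate the variables of a function on $G^p \times G^{m+1-p}$ by a vertical bar. The next lemma joins a given cocycle to a constant through such functions.

\begin{lemma}
\label{lem:zigzag}
Let $c \in L_{m+1}^G$ be a cocycle. There are bounded $G$-invariant functions $\beta_p$ on $G^p \times G^{m+1-p}$, for $0 \leq p \leq m+1$, such that $\beta_0 = c$, the function $\beta_{m+1}$ is constant, and
\begin{equation}
\label{eq:zigzag}
\sum_{j=0}^{m+1-p} (-1)^j \beta_p(\ff \mid \partial_j \gb) = \sum_{j=0}^{p-1} (-1)^j \beta_{p-1}(\partial_j \ff \mid \gb)
\end{equation}
for all $1 \leq p \leq m+1$, $\ff \in G^p$ and $\gb \in G^{m+2-p}$.
\end{lemma}

\begin{proof}
Fix a non-empty finite set $F \subseteq G$ and subgroups $H_0, \ldots, H_m$ as in Theorem \ref{thm:criterion}. For $0 \leq p \leq m+1$, let $W_p$ be the set of ordered $p$-tuples $I = (i_0, \ldots, i_{p-1})$ of distinct elements of $\{0, \ldots, m\}$. Write $H_I \coloneqq \bigcap_j H_{i_j}$, with $H_\emptyset \coloneqq G$.

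\medskip
\emph{Primitives.} Starting from $b_\emptyset \coloneqq c$, we choose by induction on $p$ an element $b_I \in L_{m+1-p}^{H_I}$ for each $I \in W_p$, so that
\begin{equation}
\label{eq:primitives}
d b_I = \sum_{j=0}^{p-1} (-1)^j\, b_{\partial_j I} \qquad \text{and} \qquad \|b_I\| \leq p!\, C^p \|c\|.
\end{equation}
Indeed, the sum is $H_I$-invariant because $H_I \leq H_{\partial_j I}$. It is also a cocycle: for $p = 1$ it is $c$, and for $p \geq 2$ its differential is $\sum_{j,k} (-1)^{j+k} b_{\partial_k \partial_j I}$, whose terms cancel in pairs. By Item 1, Lemma \ref{lem:primitive} provides $b_I$.

\medskip
\emph{Translation.} Let $I \in W_p$ and $\ff = (f_0, \ldots, f_{p-1}) \in F^p$. By Item 2 the set $\bigcap_j f_j H_{i_j}$ is non-empty, so it is a left coset $g H_I$. Since $b_I$ is $H_I$-invariant, the element
\[ b_I^{\ff} \coloneqq g \cdot b_I \in L_{m+1-p} \]
does not depend on the choice of $g$. If $h \in G$ and $h\ff$ also lies in $F^p$, then $b_I^{h\ff} = h \cdot b_I^{\ff}$. Moreover, the same $g$ serves for each pair $(\partial_j I, \partial_j \ff)$, so translating \eqref{eq:primitives} by $g$ gives
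\begin{equation}
\label{eq:translated}
d b_I^{\ff} = \sum_{j=0}^{p-1} (-1)^j\, b_{\partial_j I}^{\partial_j \ff}.
\end{equation}

\medskip
\emph{Averaging.} For $\ff \in F^p$ set
\[ \beta_p^F(\ff \mid \cdot\,) \coloneqq \frac{1}{|W_p|} \sum_{I \in W_p} b_I^{\ff}, \]
and set $\beta_p^F(\ff \mid \cdot\,) \coloneqq 0$ for all other $\ff \in G^p$. All fibers of $\partial_j \colon W_p \to W_{p-1}$ have the same size. Hence averaging \eqref{eq:translated} over $I$ shows that the functions $\beta_p^F$ satisfy \eqref{eq:zigzag} whenever $\ff \in F^p$. We also have $\beta_0^F = c$, and $\beta_p^F(h\ff \mid h\gb) = \beta_p^F(\ff \mid \gb)$ whenever $\ff, h\ff \in F^p$. Finally, $\beta_{m+1}^F$ is constant on $F^{m+1}$, because $G$ acts trivially on $L_0 = \R$.

\medskip
\emph{Passing to the limit.} The bound $\|\beta_p^F\| \leq p!\, C^p \|c\|$ does not depend on $F$. By Tychonoff's theorem, the net $(\beta_0^F, \ldots, \beta_{m+1}^F)_F$, directed by inclusion, has a pointwise cluster point $(\beta_0, \ldots, \beta_{m+1})$ with the same bounds. Each instance of the required identities is a linear equation in finitely many values, and holds for all large enough $F$. So it holds for the $\beta_p$.
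\end{proof}

\subsection{The telescoping sum}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $c \in L_{m+1}^G$ be a cocycle, and take the functions $\beta_p$ from Lemma \ref{lem:zigzag}. For $0 \leq p \leq m$, define $w_p \in L_{m+1}^G$ by either of the following expressions, which agree by \eqref{eq:zigzag}:
\begin{align}
w_p(f_0, \ldots, f_m) &\coloneqq \sum_{j=0}^{p} (-1)^j \beta_p(f_0, \ldots, \widehat{f_j}, \ldots, f_p \mid f_p, \ldots, f_m) \label{eq:w1} \\
&= \sum_{j=p}^{m} (-1)^{j-p} \beta_{p+1}(f_0, \ldots, f_p \mid f_p, \ldots, \widehat{f_j}, \ldots, f_m). \label{eq:w2}
\end{align}
Then $w_0 = c$ by \eqref{eq:w1}, and $w_m$ is constant by \eqref{eq:w2}. For $1 \leq p \leq m$, define $u_p \in L_m^G$ by
\[ u_p(f_0, \ldots, f_{m-1}) \coloneqq \beta_p(f_0, \ldots, f_{p-1} \mid f_{p-1}, \ldots, f_{m-1}). \]
We evaluate $du_p$ at $(f_0, \ldots, f_m)$, writing $a \coloneqq \beta_p(f_0, \ldots, f_{p-1} \mid f_p, \ldots, f_m)$. The terms that omit $f_j$ with $j < p$ add up to $w_p - (-1)^p a$, by \eqref{eq:w1}. Those with $j \geq p$ add up to $(-1)^{p-1}(w_{p-1} - a)$, by \eqref{eq:w2} for $w_{p-1}$. Therefore
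\[ d u_p = w_p - (-1)^p\, w_{p-1}. \]
It follows that $c = w_0$ differs from the constant $\pm w_m$ by an element of $d(L_m^G)$. In particular $dw_m = 0$. If $m$ is odd, then $dw_m$ has the same constant value as $w_m$, so $w_m = 0$. If $m$ is even, then $w_m$ is the differential of the constant function in $L_m^G$ with the same value. In both cases $c \in d(L_m^G)$, and so $\hb^m(G) = 0$.
\end{proof}

\end{document}
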